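\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dkl}{d_{\mathrm{KL}}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\poly}{poly}

\title{Learning DNF under Tree Bayesian Networks: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heidari and Khardon showed that Disjunctive Normal Form (DNF) expressions can be
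learned with membership queries under tree-structured Bayesian networks (BNs)
whose conditional probabilities are bounded away from $0$ and $1$ and depend
weakly on the parent. Their proof rests on a long analysis of the spectral norm
of conjunctions in a Fourier basis derived from the network.

We give a short, self-contained proof. The spectral norm is bounded by one
induction that removes a leaf at a time, and the resulting bound is smaller than
the square root of the original. One optimization procedure then learns DNF and
agnostically learns decision trees. The same induction controls the $\ell_p$
norm of the coefficients, which lets us drop the weak dependence condition: both
learning results hold for every bounded tree BN, known or unknown.
\end{abstract}

\section{Introduction}

Whether DNF expressions can be learned efficiently is a question as old as the
PAC model \citep{Valiant84}. The classical positive answer allows membership
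queries (MQ) and restricts the distribution. \citet{KM93}, building on
\citet{GL89}, showed how to find the heavy Fourier coefficients of a function
(the KM algorithm), and thereby learned decision trees under the uniform
distribution. \citet{Jackson97} obtained DNF under bounded product
distributions, and \citet{Feldman12} gave a more direct algorithm for that
problem. \citet{GKK08} learned decision trees agnostically under the uniform
distribution.

\citet{HK25} carried these results beyond independent variables. They attached
an orthonormal basis to every BN and adapted the KM algorithm to it. Their main
theorem is that DNF is learnable, and decision trees are agnostically learnable,
in polynomial time with MQ under bounded tree BNs that are $\alpha$-difference
bounded for a constant $\alpha<1/2$. Its core is the estimate
\begin{equation}\label{eq:HK}
  L_1(t)\le\Big(\frac{2-2\alpha}{1-2\alpha}\Big)^{2d}
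\end{equation}
for the spectral norm of a conjunction $t$ with $d$ literals. To prove it, they
cut a chain into segments, derive a formula for each coefficient through several
layers of case analysis, sum the formulas, and then assemble a tree from its
branches. They obtain learnability by adapting the analyses of \citet{KM93},
\citet{Feldman12} and \citet{GKK08}. We know of no other proof. More recent work
on graphical models \citep{CGMV26,FYYZ26} studies low-degree approximation,
which needs only random examples but gives quasi-polynomial time for DNF. In
this paper we simplify both halves of the argument of Heidari and Khardon.

First, we prove \eqref{eq:HK} without computing any coefficient. Assign to a
function $g$ of one bit the cost $N(g)=\|g\|_\infty+K|g(1)-g(0)|$. Expanding a
leaf of the tree replaces its function by two functions of the parent, and for a
suitable $K$ their costs add up to at most $N(g)$. Since $N$ is
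submultiplicative, the parent absorbs them at no further cost. This is the whole
proof, and it gives $L_1(t)\le(1+\frac{1}{2-4\alpha})^d$. Removing leaves is the
usual variable elimination of BN inference \citep{Pearl88}, and combining a
supremum with a contracting difference term is an old device for Markov
operators \citep{DF37}. The closest precursor of $N$ is the class of bounded
single-sided functions, which \citet{HK25} pass between branches and show to be
closed under products.

Second, we replace the three learning algorithms by one. It minimizes the hinge
loss over functions of small spectral norm by the method of \citet{FW56}, whose
only nontrivial step is a call to KM. The ingredients here are known.
Optimization over this set of functions is due to \citet{GKK08}, and our
analysis of inexact steps is the standard one \citep{Jaggi13}. Closely related
iterations appear in agnostic boosting \citep{KK09,Feldman10} and in
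\citet{GGK20}. We include the full argument, so that no learning theorem is used
as a black box.

Third, the simpler proof gives a stronger theorem. \citet{HK25} show that,
without a difference bound, even one literal can have exponentially large
spectral norm under a bounded chain. Our induction applies equally to the
$\ell_p$ norm of the coefficients. For $p$ slightly below $2$ it succeeds on
\emph{every} bounded tree BN, and such a bound suffices for learning. This also
shortens the treatment of unknown distributions, because the fitted tree no
longer has to be difference bounded.

\paragraph{Summary of the contributions:}
\begin{itemize}
\item A half-page proof of an improved form of \eqref{eq:HK}, covering chains,
  trees and forests at once (Theorem~\ref{thm:tree} and
  Corollary~\ref{cor:tree}).
\item One algorithm that learns DNF, and agnostically learns disjoint DNF and
  decision trees, under any bounded BN for which conjunctions have small norm
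  (Theorem~\ref{thm:learn}).
\item Polynomial time learnability under all bounded tree BNs, whether the
  network is given (Corollary~\ref{cor:main}) or not
  (Corollary~\ref{cor:unknown}).
\end{itemize}

\paragraph{Organization of the paper:}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:basis}
and~\ref{sec:KM} present the basis and the KM algorithm of \citet{HK25}, with
short proofs. Section~\ref{sec:tree} bounds the norm of conjunctions, and
Section~\ref{sec:learn} derives the learning results.
Section~\ref{sec:unknown} treats unknown distributions, and
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations.}
Let $[k]=\{1,\dots,k\}$, let $x_S$ be the restriction of $x\in\cube$ to $S$, and
let $z_+=\max(z,0)$. Expectations are over $X\sim D$, and $\ip{g}{h}=\EE[gh]$.
For $g:\{0,1\}\to\RR$ we write $\Delta g=|g(1)-g(0)|$.

Conjunctions take values in $\{0,1\}$ and have their literals on distinct
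variables. Targets, hypotheses and DNF expressions take values in $\{-1,1\}$,
with $1$ for true. A DNF is \emph{disjoint} if no input satisfies two of its
terms. In particular, a decision tree with $s$ leaves is a disjoint DNF with at
most $s$ terms. The learner may query the target $f$ at any point, and the error
of a hypothesis is $\err(h)=\PP[h(X)\ne f(X)]$. Throughout, $s\ge1$ and
$\epsilon,\delta\in(0,1)$, and real arithmetic has unit cost.

\paragraph{Bayesian Network.}
We number the nodes so that the parents $\pa(v)$ of each node $v$ precede it. A
BN draws $X_1,\dots,X_n$ in order, setting $X_v=1$ with a probability
$\mu_v\in(0,1)$ that is a function of $X_{\pa(v)}$. Put
$\sigma_v=\sqrt{\mu_v(1-\mu_v)}\le1/2$, and let $|D|\ge n$ be the total size of
the tables. In a \emph{tree BN} every node has at most one parent, so forests
are included. There we regard $\mu_v$ and $\sigma_v$ as functions on $\{0,1\}$,
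which are constant when $v$ is a root.

\begin{definition}
A BN is \emph{$c$-bounded}, for $0<c\le1/2$, if $c\le\mu_v\le1-c$ for all $v$. A
tree BN is \emph{$\alpha$-difference bounded} if $\Delta\mu_v\le\alpha$ and
$\Delta\sigma_v\le\alpha$ for all $v$.
\end{definition}

Under a $c$-bounded BN, a literal holds with probability at most $1-c$ given all
earlier variables. Hence a conjunction with $k$ literals holds with probability
at most $(1-c)^k$.

\paragraph{Estimation.}
We use two standard facts, each of which needs $O(\gamma^{-2}\log(2/\delta))$
independent samples and holds with probability $1-\delta$. The median of means
estimates $\EE[Z]$ to within $\gamma$ whenever $\EE[Z^2]\le1$ \citep{LM19}. In a
class of VC dimension at most $1$, all empirical errors are within $\gamma$ of
the true errors \citep{AB99}.

\section{BN Induced Fourier Basis}\label{sec:basis}

Following \citet{HK25}, for any BN define
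\[
  \phi_v=\frac{x_v-\mu_v}{\sigma_v},\qquad
  \phi_S=\prod_{v\in S}\phi_v\quad(S\subseteq[n]).
\]

\begin{lemma}\label{lem:basis}
Let $0\le k\le n$.
\begin{enumerate}
\item[(a)] For $S,T\subseteq[n]\setminus[k]$, the value of
  $\EE[\phi_S\phi_T\mid X_{[k]}]$ is $1$ if $S=T$ and $0$ otherwise.
\item[(b)] The $\phi_S$ with $S\subseteq[k]$ are an orthonormal basis for the
  functions of $x_{[k]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\phi_v$ depends only on $x_{[v]}$, and given $X_{[v-1]}$ it has
mean $0$ and second moment $1$. Average $\phi_S\phi_T$ over $X_n,\dots,X_{k+1}$
in this order. When $v$ is reached, the factor involving $x_v$ is $1$, $\phi_v$
or $\phi_v^2$, and it averages to $1$, $0$ or $1$, respectively. This proves
(a). Its case $k=0$ gives orthonormality, and (b) follows by counting
dimensions.
\end{proof}

Thus every $g:\cube\to\RR$ equals $\sum_S\hat g_S\phi_S$ with
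$\hat g_S=\ip{g}{\phi_S}$, and $\ip{g}{h}=\sum_S\hat g_S\hat h_S$. For $p\ge1$
let
\[
  L_p(g)=\Big(\sum_S|\hat g_S|^p\Big)^{1/p}.
\]
The \emph{spectral norm} of $g$ is $L_1(g)$. Note that
$\EE[g^2]=L_2(g)^2\le L_1(g)^2$.

\section{Finding a Heavy Coefficient with KM}\label{sec:KM}

We need the extended KM algorithm of \citet{HK25} only to locate one coefficient
that is nearly the largest.

\begin{lemma}\label{lem:KM}
Given any BN $D$, query access to $g:\cube\to[-1,1]$, and $\theta\in(0,1)$, one
can find in time $\poly(|D|,1/\theta,\log(1/\delta))$ a set $S$ and a sign
$z\in\{-1,1\}$ such that $z\hat g_S\ge\max_T|\hat g_T|-2\theta$ with probability
$1-\delta$.
\end{lemma}

\begin{proof}
For $A\subseteq[n]\setminus[k]$ let $W_k(A)=\sum_{T\subseteq[k]}\hat g_{T\cup A}^2$.
The function $\EE[g\phi_A\mid X_{[k]}]$ of $x_{[k]}$ has coefficient
$\hat g_{T\cup A}$ at each $T\subseteq[k]$, so its second moment is $W_k(A)$.
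Draw $X\sim D$, and obtain $X'$ by keeping $X_{[k]}$ and drawing the later nodes
afresh. Then
\[
  Z=g(X)\phi_A(X)\,g(X')\phi_A(X')
\]
has mean $W_k(A)$, and $\EE[Z^2]\le1$ by Lemma~\ref{lem:basis}(a). So $W_k(A)$
can be estimated efficiently.

Start with the list $\{\emptyset\}$. For $k=n,\dots,1$, replace each listed $A$
by $A$ and $A\cup\{k\}$, estimate $W_{k-1}$ of these sets to within
$\theta^2/4$, and keep those with estimate at least $\theta^2/2$. Suppose all
estimates are accurate. Since $\sum_AW_{k-1}(A)=\EE[g^2]\le1$, at most
$4/\theta^2$ sets are kept in each round (otherwise we abort). Since
$W_k(T\setminus[k])\ge\hat g_T^2$ for all $k$, the final list contains every $T$
with $|\hat g_T|\ge\theta$.

Add $\emptyset$ to the list, and estimate each listed coefficient to within
$\theta/2$, using $\EE[(g\phi_T)^2]\le1$. Return the set whose estimate is
largest in absolute value, with the sign of that estimate. If
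$\max_T|\hat g_T|\ge\theta$, a maximizer is listed and
$z\hat g_S\ge\max_T|\hat g_T|-\theta$. Otherwise $z\hat g_S\ge-\theta/2$, which
also suffices. A union bound over the $O(n/\theta^2)$ estimates finishes the
proof.
\end{proof}

\section{Fourier Expansion of Conjunctions for Tree BNs}\label{sec:tree}

The next theorem replaces the analysis of chains and trees in Sections~5 and~6
of \citet{HK25}. To recover their result one only needs $p=1$, where
$\|(y_1,y_2)\|_p$ is just $|y_1|+|y_2|$.

\begin{theorem}\label{thm:tree}
Let $p\ge1$, and let $D$ be a tree BN with
$\|(\Delta\mu_v,\Delta\sigma_v)\|_p\le\rho<1$ for all $v$. Then every
conjunction $t$ with $d$ literals satisfies
\[
  L_p(t)\le\Big(1+\frac{1}{2(1-\rho)}\Big)^d.
\]
\end{theorem}

\begin{proof}
Let $K=\frac{1}{2(1-\rho)}$, so that $\frac12+K\rho=K$. For $g:\{0,1\}\to\RR$
define
\[
  N(g)=\|g\|_\infty+K\Delta g.
\]
From $\Delta(gh)\le\|g\|_\infty\Delta h+\|h\|_\infty\Delta g$ we get
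$N(gh)\le N(g)N(h)$. The constant $1$ has $N=1$ and a literal has $N=1+K$. It is
therefore enough to prove, for all $m\le n$ and all
$g_1,\dots,g_m:\{0,1\}\to\RR$, that
\begin{equation}\label{eq:claim}
  L_p\Big(\prod_{v\le m}g_v(x_v)\Big)\le\prod_{v\le m}N(g_v).
\end{equation}

We use induction on $m$. For $m=0$ both sides are $1$. For $m\ge1$ write $g=g_m$
and $\lambda=g(1)-g(0)$. Since $x_m=\mu_m+\sigma_m\phi_m$,
\[
  g(x_m)=a+b\,\phi_m,\qquad\text{where}\quad
  a=g(0)+\lambda\mu_m,\quad b=\lambda\sigma_m.
\]
Here $a$ and $b$ are functions of the parent of $m$, or constants if $m$ is a
root. The values of $a$ are averages of $g(0)$ and $g(1)$, and $\sigma_m\le1/2$.
Hence
\[
  N(a)\le\|g\|_\infty+K|\lambda|\Delta\mu_m,\qquad
  N(b)\le\tfrac12|\lambda|+K|\lambda|\Delta\sigma_m,
\]
and the triangle inequality in $\RR^2$ gives
\begin{equation}\label{eq:split}
  \|(N(a),N(b))\|_p\le\|g\|_\infty+\big(\tfrac12+K\rho\big)|\lambda|=N(g).
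\end{equation}

Let $G=\prod_{v<m}g_v(x_v)$ and $C=\prod_{v<m}N(g_v)$. Multiplying $a$ or $b$
into the factor of the parent, the induction hypothesis and submultiplicativity
give $L_p(Ga)\le CN(a)$ and $L_p(Gb)\le CN(b)$. (For a root this is just
scaling.) By Lemma~\ref{lem:basis}(b), the expansions of $Ga$ and $Gb$ use only
subsets of $[m-1]$. So in $Ga+Gb\,\phi_m$ the first term supplies the
coefficients of the sets without $m$, and the second those of the sets with $m$.
Therefore
\[
  L_p\big(G\,g(x_m)\big)=\|(L_p(Ga),L_p(Gb))\|_p
  \le C\,\|(N(a),N(b))\|_p\le CN(g).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tree}
Let $t$ be a conjunction with at most $d$ literals.
\begin{enumerate}
\item[(i)] Under an $\alpha$-difference bounded tree BN with $\alpha<1/2$,
  \[
    L_1(t)\le\Big(1+\frac{1}{2-4\alpha}\Big)^d
          \le\Big(\frac{2-2\alpha}{1-2\alpha}\Big)^d.
  \]
  In particular, \eqref{eq:HK} holds.
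\item[(ii)] Under any $c$-bounded tree BN, $L_p(t)\le c^{-d}$ for
  $p=2/(1+2c)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) take $p=1$ and $\rho=2\alpha$. For (ii), both values of
$(\mu_v,\sigma_v)$ lie on the arc of the semicircle $(\mu-\frac12)^2+\sigma^2=\frac14$,
$\sigma\ge0$, given by $c\le\mu\le1-c$. The longest chord of this arc joins its
endpoints and has length $1-2c$. As $1/p-1/2=c$,
\[
  \|(\Delta\mu_v,\Delta\sigma_v)\|_p\le2^c\,\|(\Delta\mu_v,\Delta\sigma_v)\|_2
  \le(1+c)(1-2c)\le1-c.
\]
Take $\rho=1-c$ and note that $1+\frac{1}{2c}\le\frac1c$.
\end{proof}

\begin{remark}
For $c$-bounded chains, \citet{HK25} also prove a bound with base
$(1-c)(2-\rho)/(1-\rho)$. Our induction yields the base $1-c+K$, which is no
larger, for all $c$-bounded trees. To see this, keep the literals as separate
factors in \eqref{eq:claim} and charge $1-c+K$ for each. If node $m$ carries the
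literal $y$, then $g_my$ is $y$ times a constant of absolute value at most
$N(g_m)$. For $g=y$ we have $\|a\|_\infty\le1-c$, so the bound in
\eqref{eq:split} improves to $1-c+K$.
\end{remark}

\section{Learning DNF and Decision Trees}\label{sec:learn}

In this section $D$ is an arbitrary BN that is given to the learner. For a
target $f$, the \emph{hinge loss} of $F:\cube\to\RR$ is
$\Lambda(F)=\EE[(1-fF)_+]$. We first show how to compete with every $F$ of small
spectral norm, and then exhibit such an $F$ for each learning problem.

\subsection{Minimizing the Hinge Loss}

\begin{lemma}\label{lem:hinge}
Given $D$, a bound $B\ge1$, and MQ access to any $f:\cube\to\{-1,1\}$, one can
find in time $\poly(|D|,B,1/\epsilon,\log(1/\delta))$ a hypothesis $h$ such
that, with probability $1-\delta$,
\[
  \err(h)\le\tfrac12\Lambda(F)+\tfrac{\epsilon}{2}
  \qquad\text{for all $F$ with $L_1(F)\le B$.}
\]
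\end{lemma}

\begin{proof}
Set $\beta=\epsilon/8$, $\eta=2\beta^2/B^2$ and
$R=\lceil\ln(2/\beta)/\eta\rceil$. We smooth the hinge to
$\ell(y)=\beta\ln(1+e^{(1-y)/\beta})$, which satisfies
\[
  (1-y)_+\le\ell(y)\le(1-y)_++\beta,\qquad
  |\ell'|\le1,\qquad 0\le\ell''\le\frac{1}{4\beta}.
\]
Let $\Psi(H)=\EE[\ell(fH)]$. Starting from $H_0=0$, do the following for
$k=0,\dots,R-1$. Apply Lemma~\ref{lem:KM} to $r_k=-f\,\ell'(fH_k)$, with
$\theta=\beta/(2B)$ and failure probability $\delta/(2R)$. With the resulting
$S$ and $z$, put
\[
  V_k=zB\phi_S,\qquad H_{k+1}=(1-\eta)H_k+\eta V_k.
\]
Each $H_k$ has at most $k$ nonzero coefficients, so $r_k$ can be evaluated
efficiently with one query. Also $L_1(H_k)\le B$.

Suppose all calls succeed. Fix $F$ with $L_1(F)\le B$ and let
$e_k=\Psi(H_k)-\Psi(F)$. Lemma~\ref{lem:KM} gives
$\ip{r_k}{V_k}\ge\ip{r_k}{F}-\beta$, and convexity gives
$\ip{r_k}{F-H_k}\ge e_k$. By Taylor's theorem and $\EE[(V_k-H_k)^2]\le4B^2$,
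\[
  e_{k+1}\le e_k-\eta\ip{r_k}{V_k-H_k}+\frac{\eta^2B^2}{2\beta}
  \le(1-\eta)e_k+2\eta\beta.
\]
Since $e_0\le\ell(0)\le2$, it follows that
$e_R\le2(1-\eta)^R+2\beta\le3\beta$. Hence
$\Lambda(H_R)\le\Lambda(F)+4\beta=\Lambda(F)+\epsilon/2$.

We round as in \citet{KKMS08}. Let $h_u(x)=1$ if $H_R(x)\ge u$, and $h_u(x)=-1$
otherwise. For $u$ uniform in $[-1,1]$, the probability that $h_u(x)\ne f(x)$ is
at most $\frac12(1-f(x)H_R(x))_+$. So some $u$ has
$\err(h_u)\le\frac12\Lambda(H_R)$. The class $\{h_u\}$ has VC dimension at most
$1$. Choosing the best threshold on $O(\epsilon^{-2}\log(2/\delta))$ fresh
points, drawn from $D$ and labeled by queries, therefore loses at most
$\epsilon/4$ with probability $1-\delta/2$.
\end{proof}

\subsection{DNF and Agnostic Learning of Disjoint DNF}

For $p=1$, the next theorem gives the three learnability conclusions in
Section~9 of \citet{HK25}, for the same general class of distributions.

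\begin{theorem}\label{thm:learn}
Let $D$ be a $c$-bounded BN, let $1\le p<2$, and let
$d=\log_{1-c}(\epsilon/4s)$. Suppose $L_p(t)\le L$ for every conjunction $t$
with at most $d$ literals, and set
\[
  M=2sL+1,\qquad B=\frac{\epsilon}{2}\Big(\frac{2M}{\epsilon}\Big)^{p/(2-p)},
\]
so that $B\ge M$, with equality when $p=1$. The algorithm of
Lemma~\ref{lem:hinge} runs in time $\poly(|D|,B,1/\epsilon,\log(1/\delta))$, and
with probability $1-\delta$ its output satisfies the following.
\begin{enumerate}
\item[(a)] If $f$ is a DNF with at most $s$ terms, then $\err(h)\le\epsilon$.
\item[(b)] For every $f$, $\err(h)\le\opt+\epsilon$, where $\opt$ is the least
  error of a disjoint DNF with at most $s$ terms.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t_i$ be the terms of $f$ in case (a), and of an optimal disjoint DNF in
case (b). As in \citet{Feldman12}, consider $F_0=2\sum_it_i-1$. In case (a) we
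have $fF_0\ge1$ everywhere, so $\Lambda(F_0)=0$. In case (b), $F_0$ is the
disjoint DNF itself, so $\Lambda(F_0)=2\opt$. The hinge is $1$-Lipschitz, so by
Lemma~\ref{lem:hinge} it suffices to find $F$ with $L_1(F)\le B$ and
$\EE|F-F_0|\le\epsilon$.

Obtain $F_1$ from $F_0$ by deleting the terms with more than $d$ literals. Then
$L_p(F_1)\le M$ and $\EE|F_1-F_0|\le2s(1-c)^d=\epsilon/2$. Obtain $F$ from $F_1$
by deleting the coefficients of absolute value at most $\tau=\epsilon^2/(4B)$. A
kept coefficient $w$ has $|w|\le\tau^{1-p}|w|^p$, and a deleted one has
$w^2\le\tau^{2-p}|w|^p$. Summing, and using the definition of $B$,
\[
  L_1(F)\le\tau^{1-p}M^p=B,\qquad
  \EE[(F-F_1)^2]\le\tau^{2-p}M^p=\epsilon^2/4.
\]
Thus $\EE|F-F_1|\le\epsilon/2$, as required.
\end{proof}

We can now state the main result. Part (i) is the theorem of \citet{HK25} with a
smaller norm bound, and part (ii) removes its difference condition.

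\begin{corollary}\label{cor:main}
Under a given $c$-bounded tree BN, $s$-term DNF is learnable with MQ, and
$s$-term disjoint DNF and $s$-leaf decision trees are agnostically learnable
with MQ, in time $\poly(n,B,1/\epsilon,\log(1/\delta))$, where
\begin{enumerate}
\item[(i)] $B=2s\big(1+\frac{1}{2-4\alpha}\big)^{\log_{1-c}(\epsilon/4s)}+1$ if
  the BN is $\alpha$-difference bounded with $\alpha<1/2$;
\item[(ii)] $B=(4s/\epsilon)^{O(c^{-2}\log(1/c))}$ with no further assumption.
\end{enumerate}
For constant $c$, and constant $\alpha$ in (i), the time is polynomial in $n$,
$s$, $1/\epsilon$ and $\log(1/\delta)$.
\end{corollary}

\begin{proof}
Insert Corollary~\ref{cor:tree} into Theorem~\ref{thm:learn}. We have
$|D|=O(n)$ and $d\le c^{-1}\ln(4s/\epsilon)$, and in (ii) the exponent $p/(2-p)$
equals $1/(2c)$.
\end{proof}

\section{Learning Bounded Tree BNs}\label{sec:unknown}

Now let $D$ be an arbitrary unknown distribution on $\cube$ from which the
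learner can sample. Let $\kappa$ be the minimum of $\dkl(D\|Q)$ over all
$c$-bounded tree BNs $Q$, with any ordering of the variables. We fit $Q$ by
maximum likelihood, in the tradition of \citet{CL68} and \citet{Hoffgen93}. As
in \citet{HK25}, the constraint on the tables makes this a directed spanning
tree problem.

\begin{lemma}\label{lem:fit}
From $O(n^2\gamma^{-2}\log^2(1/c)\log(2n/\delta))$ samples, one can compute in
polynomial time a $c$-bounded tree BN $\hat Q$ such that
$\dkl(D\|\hat Q)\le\kappa+\gamma$ with probability $1-\delta$.
\end{lemma}

\begin{proof}
Add a constant variable $x_0=0$ as the parent of all roots. For every candidate
$Q$, the loss $-\ln Q(x)$ is a sum of $n$ terms, each of which depends on two
variables and lies in $[0,\ln(1/c)]$. By Hoeffding's inequality and a union
bound, with probability $1-\delta$ every entry of every pairwise marginal of $D$
is within $\gamma/(8n\ln(1/c))$ of its empirical value. Then, for all $Q$ at
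once, the empirical loss is within $\gamma/2$ of the expected loss. The latter
is $\dkl(D\|Q)$ plus the entropy of $D$. So any minimizer $\hat Q$ of the
empirical loss has the stated property.

By convexity, the best table for an edge $u\to v$ consists of the empirical
conditional frequencies clipped to $[c,1-c]$, with $1/2$ for an unseen parent
value. Weight the edge by the empirical loss of this table. Then $\hat Q$ is a
minimum weight spanning arborescence rooted at $0$, which can be found in
polynomial time \citep{Edmonds67}.
\end{proof}

\begin{corollary}\label{cor:unknown}
Fix $c$. Given samples from $D$ and MQ access to $f$, one can find in time
$\poly(n,s,1/\epsilon,\log(1/\delta))$ a hypothesis $h$ such that, with
probability $1-2\delta$,
\[
  \err(h)\le2\epsilon+\sqrt{\kappa/2}\quad\text{if $f$ is an $s$-term DNF},
  \qquad
  \err(h)\le\opt+3\epsilon+\sqrt{2\kappa}\quad\text{for every $f$}.
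\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:fit} with $\gamma=\epsilon^2$, and then
Corollary~\ref{cor:main}(ii) to $\hat Q$. By Pinsker's inequality, the
probabilities of any event under $D$ and $\hat Q$ differ by at most
$\sqrt{(\kappa+\epsilon^2)/2}\le\sqrt{\kappa/2}+\epsilon$. Use this for the
error of $h$ and, in the second bound, also for that of the optimal disjoint
DNF.
\end{proof}

The first bound is the guarantee of \citet{HK25}, with $\kappa$ now minimized
over a larger class. In the realizable case $\kappa=0$.

\begin{remark}
One may still want $\hat Q$ to be $(\frac12-c)$-difference bounded, as in their
work, in order to use the running time of Corollary~\ref{cor:main}(i). Since
$c$-boundedness already gives $\Delta\sigma_v\le\frac12-c$, it is enough to
impose $\Delta\mu_v\le\frac12-c$ on each table. Lemma~\ref{lem:fit} holds for
this smaller class with the same proof, except that the best table for an edge
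is now the solution of a convex program in two variables.
\end{remark}

\section{Discussion and Conclusion}\label{sec:conclusion}

The tree structure enters the norm bound at one point: expanding a node leaves
functions of a single parent, for which \eqref{eq:split} preserves the cost.
That inequality accounts for all the segments and branches of the original
analysis. It also explains the role of the difference bound, which makes the
vector $(\Delta\mu_v,\Delta\sigma_v)$ shorter than $1$ in the $\ell_1$ norm.
Boundedness alone makes it shorter than $1$ in the Euclidean norm, and any $p<2$
is enough for learning.

We have not revisited the lower bounds of \citet{HK25} or their exact formulas
for the coefficients, which the learning theorem does not need. Their separate
norm bound for $k$-junta distributions can be inserted into
Theorem~\ref{thm:learn} as it stands. We have also made no attempt to optimize
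the degree of the polynomial in Lemma~\ref{lem:hinge}.

Two questions remain. The exponent in Corollary~\ref{cor:main}(ii) grows as
$c\to0$, and we do not know the right dependence. It would also be interesting
to know which networks with several parents per node admit an $L_p$ bound for
some $p<2$, since Theorem~\ref{thm:learn} applies to all bounded networks that
do.

\end{document}
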